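\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Examples}[Lemma]{Examples}

\newcommand{\ot}{\otimes}
\newcommand{\Sw}{\operatorname{\mathsf{Sw}}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Coalg}{\mathbf{Coalg}}
\newcommand{\Bialg}{\mathbf{Bialg}}
\newcommand{\Bimon}{\mathbf{Bimon}}
\newcommand{\Hopf}{\mathbf{Hopf}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\wdim}{\operatorname{w.dim}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
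\newcommand{\eps}{\epsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Antipodes and embeddings for the generalized Sweedler dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over every commutative ring the dual algebra functor has a left adjoint, the generalized Sweedler dual. We prove that it always maps Hopf algebras to Hopf algebras and forms, with itself, a dual adjunction on their category. More generally, in a locally presentable symmetric monoidal closed category, the universal measuring comonoid from any Hopf monoid to any commutative monoid is a Hopf monoid. For a noetherian ring we show that Sweedler's finite dual provides the left adjoint if and only if the global dimension is at most two, and that exactly in this case the left adjoint preserves tensor products. Over an arbitrary commutative ring, the left adjoint is always a flat submodule of the linear dual if and only if the duals of finitely generated modules are finitely generated projective.
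\end{abstract}

\section*{Introduction}

Let $A$ be an algebra over a field. The linear forms on $A$ which vanish on an ideal of finite codimension constitute a coalgebra $A^\circ$, Sweedler's \emph{finite dual} \cite{Sw}. This construction is left adjoint to the dual algebra functor, it preserves tensor products, and it sends Hopf algebras to Hopf algebras.

Over a commutative ring $R$ there are two candidates for its role. The first is the module $A^\circ\subset A^\ast$ itself. It is a coalgebra if $R$ is a Dedekind domain \cite{CN} and, more generally, if $R$ is noetherian and $A^\circ$ is pure in $R^A$, which is automatic for hereditary $R$ \cite{AGW}. In \cite{AGL} one finds classes of algebras satisfying the purity condition, and a Hopf algebra over $\mathbb Z/4$ violating it. The second candidate is the left adjoint $\Sw\colon\Alg_R\to\Coalg_R^\op$ of the dual algebra functor. It exists for every $R$ \cite{Po} and comes with a canonical map $\kappa_A\colon\Sw A\to A^\ast$.

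Porst and Street \cite{PS} compared the two. By their main theorem, if $R$ is noetherian and hereditary, then $\Sw A=A^\circ$, the functor $\Sw$ preserves Hopf algebras, and it is part of a dual adjunction on $\Bialg_R$. They obtain preservation of tensor products for Dedekind domains, and a dual adjunction on $\Hopf_R$ for noetherian absolutely flat rings. For general $R$ they show that $\Sw H$ is a Hopf algebra if $H$ is one and $\kappa_H$ is injective. Hyland, L\'opez Franco and Vasilakopoulou \cite{HLV} treat the universal measuring comonoid $P(H,B)$ of a Hopf monoid $H$ and a commutative monoid $B$, of which $\Sw H=P(H,R)$ is an instance. They prove that it is a Hopf monoid if $H$ is cocommutative, or if the base category satisfies the fundamental theorem of comodules.

We show here that the hypotheses in the statements on Hopf algebras can all be dropped, and we determine the exact range of the other statements. Our results are the following.
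\begin{enumerate}
\item $P(H,B)$ is always a Hopf monoid. Thus, for every commutative ring $R$, the functor $\Sw$ preserves Hopf algebras and yields a dual adjunction on $\Hopf_R$. This corrects the assertion, made without an example in the introduction of \cite{PS}, that preservation fails in general.
\item For noetherian $R$, each of the following holds for all algebras if and only if $R$ has global dimension at most $2$: the module $A^\circ$ has an induced comultiplication; $\Sw A=A^\circ$; $\kappa_A$ is injective; $\Sw A\ot\Sw B\to\Sw(A\ot B)$ is invertible. This covers $\mathbb Z[x]$ and $k[x,y]$, where the purity condition fails, and excludes $k[x,y,z]$.
\item For coherent $R$, each of the last two properties holds if and only if the duals of finitely generated modules are finitely generated projective. This covers all Pr\"ufer domains. Among all commutative rings, the same condition characterizes those for which every $\Sw A$ is a flat submodule of $A^\ast$.
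\item The finiteness assumptions in 2 and 3 cannot be omitted.
\end{enumerate}

The first result is formal, and we prove it for monoidal categories. Its proof combines the universal property with the observation, familiar from Takeuchi's construction of free Hopf algebras \cite{Ta}, that the antipode relations span a coideal. The converse implications in 2 and 3 use Auslander's idea \cite{Au} of detecting non-projective modules by torsion in their tensor powers.

Section \ref{sec:pre} collects what we need about measurings and about duals of modules. Section \ref{sec:hopf} deals with Hopf monoids. In Section \ref{sec:con} we construct $\Sw A$ inside $A^\ast$, and we derive necessary conditions from some small nilpotent algebras. Section \ref{sec:main} contains the main theorem and two examples which delimit it.

\section{Preliminaries}\label{sec:pre}

\subsection{Measuring comonoids}

Let $\BC$ be a locally presentable symmetric monoidal closed category with unit $I$ and internal hom $[-,-]$. We use Sweedler's notation $\Delta c=c_1\ot c_2$. In $\BC$, a formula in this notation abbreviates the corresponding equation between composites of structure morphisms and symmetries.

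Given monoids $A,B$ and a comonoid $C$, a \emph{measuring} is a morphism $\pair--\colon C\ot A\to B$ with
\begin{equation}\label{eq:meas}
\pair c{aa'}=\pair{c_1}a\pair{c_2}{a'},\qquad \pair c1=\eps(c)1 .
\end{equation}
Equivalently, its transpose $A\to[C,B]$ is a monoid morphism. We identify a measuring with its other transpose $\varphi\colon C\to[A,B]$. By \cite[Thm.~4.1]{HLV} there is a \emph{universal measuring} $\kappa\colon P(A,B)\to[A,B]$: every measuring $\varphi$ equals $\kappa\hat\varphi$ for a unique comonoid morphism $\hat\varphi\colon C\to P(A,B)$. In particular:
\begin{itemize}
\item[(U)] Two \emph{comonoid} morphisms into $P(A,B)$ are equal if their composites with $\kappa$ are.
\end{itemize}

Throughout, $R$ is a commutative unital ring. For $\BC=\Mod_R$ we have $\Sw A=P(A,R)$, and we write $\kappa_A\colon\Sw A\to A^\ast$ for the universal measuring. The canonical maps $M_1^\ast\ot\dots\ot M_n^\ast\to(M_1\ot\dots\ot M_n)^\ast$ are denoted by $\Lambda$ or $\Lambda_{M_1,\dots,M_n}$. For algebras $A,B$, the measuring $\Lambda(\kappa_A\ot\kappa_B)$ determines a coalgebra morphism
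$$\Phi\colon\Sw A\ot\Sw B\to\Sw(A\ot B).$$
These morphisms and the identification $\Sw R=R$ form the opmonoidal structure of \cite{PS}. So $\Sw$ is \emph{strong} if and only if all $\Phi$ are invertible.

As in \cite{PS}, $A^\circ\subset A^\ast$ is the sum of the images of the maps $f^\ast\colon K^\ast\to A^\ast$, where $f\colon A\to K$ is an algebra morphism and $K$ is finitely generated as a module. For noetherian $R$ it consists of the forms vanishing on an ideal $\mathfrak a$ such that the module $A/\mathfrak a$ is finitely generated. A linear map $\Delta\colon A^\circ\to A^\circ\ot A^\circ$ is an \emph{induced comultiplication} if $f(ab)=f_1(a)f_2(b)$ for all $f\in A^\circ$ and $a,b\in A$.

\subsection{Duals of modules}

We write $\fd$ for flat dimension and $\wdim$ for weak global dimension. Both can be tested by $\Tor$ against finitely presented modules. The following facts are standard (see \cite{Gl}).
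\begin{itemize}
\item[(F1)] $R$ is coherent if and only if all $R^I$ are flat, if and only if products of flat modules are flat \cite{Ch}. Over a coherent ring, finitely presented modules are closed under kernels, duals, tensor products and finitely generated submodules.
\item[(F2)] If $\wdim R\le2$, the kernel of a map between flat modules is flat.
\item[(F3)] The duals of finitely presented modules are, up to isomorphism, the kernels of maps between finitely generated free modules.
\end{itemize}

\begin{Definition}
$R$ has \emph{property} (D) if $M^\ast$ is finitely generated projective for every finitely generated $R$-module $M$.
\end{Definition}

Let $\Pi_{I,J}\colon R^I\ot R^J\to R^{I\times J}$ be the map $\Lambda$ for two free modules. Its injectivity was studied by Goodearl \cite{Go}. We need the following elementary connection with (D).

\begin{Lemma}\label{lem:D}
$R$ has property {\rm(D)} if and only if $R$ is coherent, $\wdim R\le2$, and all $\Pi_{I,J}$ are injective.
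\end{Lemma}

\begin{proof}
For a submodule $U\subset R^n$ we identify $(R^n/U)^\ast$ with the orthogonal $U^\perp\subset R^n$.

Assume (D). By (F3), $R$ is coherent and $\wdim R\le 2$. Let $\sum_{k=1}^nx^k\ot u^k\in\ker\Pi_{I,J}$, and let $U$ be spanned by the vectors $(u^k(j))_k$, $j\in J$. The vectors $(x^k(i))_k$ lie in $U^\perp$, which has finitely many generators $\xi_l=(\xi_l^k)_k$. So $x^k=\sum_l\xi_l^kw_l$ with $w_l\in R^I$, and
$$\sum_kx^k\ot u^k=\sum_lw_l\ot\sum_k\xi_l^ku^k=0.$$

Conversely, let $U\subset R^n$ and $X=U^\perp$. Let $x^k\in R^X$ and $u^k\in R^U$ be the coordinate functions. Then $X$ is the kernel of $R^n\to R^U$, $e_k\mapsto u^k$, so it is flat by (F1) and (F2). The element $\sum_kx^k\ot u^k$ lies in $\ker\Pi_{X,U}$ and hence vanishes. Since $R^X$ is flat, it follows that $\sum_kx^k\ot e_k=\sum_lw_l\ot\xi_l$ in $R^X\ot R^n$, with finitely many $\xi_l\in X$. Evaluation at $\xi\in X$ gives $\xi=\sum_lw_l(\xi)\xi_l$. Thus $X$ is finitely generated, hence finitely presented, and, being flat, projective.
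\end{proof}

\begin{Examples}\label{ex:D}
\begin{enumerate}
\item By (F3), a noetherian ring has property (D) if and only if its global dimension is at most $2$.
\item Every coherent domain with $\wdim R\le2$, and so every Pr\"ufer domain, has property (D). Indeed, $U^\perp=U_0^\perp$ for a finitely generated submodule $U_0\subset U$ of the same rank, and (F1)--(F3) apply.
\item The ring of eventually constant sequences in a field is absolutely flat, hence coherent, but does not have property (D). The annihilator of the idempotents $e_2,e_4,\dots$ is spanned by $e_1,e_3,\dots$, so it is not finitely generated.
\end{enumerate}
\end{Examples}

\section{Measuring comonoids of Hopf monoids}\label{sec:hopf}

In this section $B$ is a commutative monoid in $\BC$.

\subsection{The dual adjunction on bimonoids}

Let $H$ be a bimonoid and $P=P(H,B)$. We recall from \cite{HLV} (and from \cite{PS} for $B=I$) that $P$ is a bimonoid, with multiplication and unit determined by
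\begin{equation}\label{eq:mult}
\pair{cd}h=\pair c{h_1}\pair d{h_2},\qquad\pair1h=\eps(h)1 .
\end{equation}
Indeed, the right hand sides are measurings on $P\ot P$ and on $I$, since $B$ is commutative, and the monoid axioms follow from (U).

The next statement is the classical argument with bialgebra pairings. For categorical versions of this adjunction see \cite{GV} and \cite{AGM}.

\begin{Proposition}\label{prop:adj}
There is a bijection
$$\Bimon\BC\,(K,P(H,B))\simeq\Bimon\BC\,(H,P(K,B)),$$
natural in the bimonoids $H$ and $K$.
\end{Proposition}

\begin{proof}
Comonoid morphisms $f\colon K\to P(H,B)$ correspond to morphisms $K\ot H\to B$ satisfying \eqref{eq:meas}. The equations saying that $f$ is a monoid morphism are equations between comonoid morphisms. By (U), they hold if and only if the pairing $K\ot H\to B$ also satisfies \eqref{eq:mult}. Interchanging $H$ and $K$ interchanges \eqref{eq:meas} and \eqref{eq:mult}.
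\end{proof}

\subsection{The antipode}

The antipode equations cannot be checked by (U), since a convolution product of comonoid morphisms need not be a comonoid morphism. We replace (U) by the following.

\begin{Lemma}\label{lem:rigid}
Let $P=P(A,B)$, and let $u,e\colon X\to P$ be morphisms in $\BC$ with coequalizer $q\colon P\to Q$. If
$$\kappa u=\kappa e,\qquad \eps u=\eps e,\qquad (q\ot q)\Delta u=(q\ot q)\Delta e,$$
then $u=e$.
\end{Lemma}

\begin{proof}
There are morphisms $\kappa'$, $\eps'$, $\Delta'$ with $\kappa'q=\kappa$, $\eps'q=\eps$ and $\Delta'q=(q\ot q)\Delta$. The comonoid axioms for $(Q,\Delta',\eps')$ and the transposed equations \eqref{eq:meas} for $\kappa'$ are equations between morphisms with domain $Q$. They hold after composition with the epimorphism $q$, so they hold. Hence there is a comonoid morphism $r\colon Q\to P$ with $\kappa r=\kappa'$. By (U), $rq=\id$. Therefore $u=rqu=rqe=e$.
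\end{proof}

\begin{Theorem}\label{thm:hopf}
For every Hopf monoid $H$ and every commutative monoid $B$ in $\BC$, the bimonoid $P(H,B)$ is a Hopf monoid. The functor $P(-,B)$ forms with itself a dual adjunction on $\Hopf\BC$.
\end{Theorem}

\begin{proof}
The antipode $S_H$ of $H$ preserves the unit and reverses products. Since $B$ is commutative,
$$\pair c{S_H(hh')}=\pair{c_1}{S_Hh'}\pair{c_2}{S_Hh}=\pair{c_2}{S_Hh}\pair{c_1}{S_Hh'} .$$
So $c\ot h\mapsto\pair c{S_Hh}$ is a measuring on the opposite comonoid of $P=P(H,B)$. It determines $S\colon P\to P$ with
$$\pair{Sc}h=\pair c{S_Hh},\qquad\Delta(Sc)=Sc_2\ot Sc_1,\qquad\eps S=\eps .$$

Put $u(c)=S(c_1)c_2$ and $e(c)=\eps(c)1$, and let $q$ be their coequalizer in $\BC$. Then $\eps u=\eps=\eps e$, and
$$\pair{u(c)}h=\pair{c_1}{S_Hh_1}\pair{c_2}{h_2}=\pair c{S_H(h_1)h_2}=\eps(c)\eps(h)1=\pair{e(c)}h .$$
Moreover,
$$\Delta u(c)=S(c_2)c_3\ot S(c_1)c_4=u(c_2)\ot S(c_1)c_3 .$$
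Using $qu=qe$ twice, we get
$$(q\ot q)\Delta u(c)=q(1)\ot q(S(c_1)c_2)=\eps(c)\,q(1)\ot q(1)=(q\ot q)\Delta e(c).$$
Lemma \ref{lem:rigid} gives $u=e$.

For $v(c)=c_1S(c_2)$ one has $\pair{v(c)}h=\pair c{h_1S_H(h_2)}$ and $\Delta v(c)=c_1S(c_3)\ot v(c_2)$. The same argument with the coequalizer of $v$ and $e$ gives $v=e$. So $S$ is an antipode. Since $\Hopf\BC$ is a full subcategory of $\Bimon\BC$, Proposition \ref{prop:adj} yields the last statement.
\end{proof}

\section{Constructing the left adjoint inside the linear dual}\label{sec:con}

From now on $\BC=\Mod_R$.

\subsection{A criterion for injectivity}

\begin{Definition}\label{def:adm}
A class $\G$ of $R$-modules, closed under isomorphisms, is \emph{admissible} if the following hold.
\begin{enumerate}
\item $\G$ contains $R$ and is closed under products and under kernels of maps between its members.
\item $\G$ is closed under tensor products.
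\item If $X\subset R^I$ and $Y\subset R^J$ belong to $\G$, the canonical map $X\ot Y\to R^{I\times J}$ is injective.
\end{enumerate}
\end{Definition}

By condition 1, such a class is closed under limits and contains all duals $M^\ast$.

\begin{Proposition}\label{prop:crit}
If $\G$ is admissible then, for every algebra $A$, the map $\kappa_A$ is injective and $\Sw A\in\G$.
\end{Proposition}

\begin{proof}
Consider the submodules of $A^\ast$ which belong to $\G$ and contain the image of $\kappa_A$. One of them is $A^\ast$. Their intersection $E$ is a limit of members of $\G$, so it is the smallest of them. By conditions 2 and 3, we may regard $E\ot E$ and $E\ot E\ot E$ as submodules of $R^{A\times A}$ and $R^{A\times A\times A}$.

Define $\Delta\colon E\to R^{A\times A}$ by $(\Delta f)(a,b)=f(ab)$. The preimage $E'$ of $E\ot E$ under $\Delta$ is a pullback of members of $\G$, so $E'\in\G$. By \eqref{eq:meas}, it contains the image of $\kappa_A$. Hence $E'=E$, and $\Delta$ maps $E$ to $E\ot E$. It is coassociative, because both iterates send $f$ to the function $(a,b,c)\mapsto f(abc)$, and $f\mapsto f(1)$ is a counit.

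The inclusion $\iota\colon E\to A^\ast$ is now a measuring. The corestriction $\kappa'\colon\Sw A\to E$ of $\kappa_A$ is a coalgebra morphism, by \eqref{eq:meas} and the embedding of $E\ot E$ into $R^{A\times A}$. So $\hat\iota\kappa'=\id$ by (U). Also $\kappa'\hat\iota=\id$, because $\iota\kappa'\hat\iota=\iota$. Thus $\kappa'$ is an isomorphism.
\end{proof}

\begin{Corollary}\label{cor:D}
If $R$ has property {\rm(D)}, then $\kappa_A$ is injective and $\Sw A$ is flat for every $A$. If in addition $R$ is noetherian, the image of $\kappa_A$ is $A^\circ$.
\end{Corollary}

\begin{proof}
By Lemma \ref{lem:D}, (F1) and (F2), the flat modules satisfy condition 1 of Definition \ref{def:adm}. They clearly satisfy condition 2. For condition 3, each of the maps
$$X\ot Y\to R^I\ot Y\to R^I\ot R^J\to R^{I\times J}$$
is injective. So Proposition \ref{prop:crit} applies.

Let $f\colon A\to K$ be an algebra morphism, with $K$ finitely generated as a module. Since $K^\ast$ is finitely generated projective, $\Lambda_{K,L}\colon K^\ast\ot L^\ast\to\operatorname{Hom}(L,K^\ast)$ is bijective for every module $L$. So the duals of the multiplication and the unit make $K^\ast$ a coalgebra, and $f^\ast$ is a measuring. It factors through $\kappa_A$, whose image therefore contains $A^\circ$.

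Conversely, let $g=\kappa_A(c)$. By \eqref{eq:meas} there are $g_i,h_i,l_i\in A^\ast$ with $g(xay)=\sum_{i=1}^ng_i(x)h_i(a)l_i(y)$. The form $g$ vanishes on the ideal $\mathfrak a=\{a\mid g(AaA)=0\}$, and $\mathfrak a\supset\bigcap_i\ker h_i$. So $A/\mathfrak a$ is a subquotient of $R^n$. If $R$ is noetherian, it is finitely generated, and $g\in A^\circ$.
\end{proof}

Let $i\colon A\to A\ot B$ and $j\colon B\to A\ot B$ be the canonical algebra morphisms. By (U),
\begin{equation}\label{eq:proj}
(\Sw i)\Phi=\id\ot\eps,\qquad(\Sw j)\Phi=\eps\ot\id .
\end{equation}

\begin{Lemma}\label{lem:strong}
If $\kappa_{A\ot B}$ is injective, then $\Phi\colon\Sw A\ot\Sw B\to\Sw(A\ot B)$ is invertible.
\end{Lemma}

\begin{proof}
Put $\Psi=(\Sw i\ot\Sw j)\Delta$. Since $\Phi$ is a coalgebra morphism, \eqref{eq:proj} gives $\Psi\Phi=\id$. Further,
$$\pair{\Phi\Psi c}{a\ot b}=\pair{c_1}{a\ot1}\pair{c_2}{1\ot b}=\pair c{a\ot b},$$
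so $\Phi\Psi=\id$ by injectivity of $\kappa_{A\ot B}$.
\end{proof}

\subsection{Reduced measurings and flatness}

For an associative algebra $J$ without unit, let $J^+=R1\oplus J$ be obtained by adjoining a unit. Dually, let $V$ be a module with a coassociative map $\delta\colon V\to V\ot V$. Then $V^+=R1\oplus V$ is a coalgebra in which $1$ is group-like and
$$\Delta v=1\ot v+v\ot1+\delta v,\qquad \eps(v)=0\qquad(v\in V).$$
We call a linear map $\varphi\colon V\to J^\ast$ a \emph{reduced measuring} if $\varphi(v)(ab)=\big(\Lambda(\varphi\ot\varphi)\delta v\big)(a\ot b)$ for all $a,b\in J$. It extends to a measuring $V^+\to(J^+)^\ast$ by $\pair11=1$ and $\pair1J=0=\pair V1$. So it determines a coalgebra morphism $\hat\varphi\colon V^+\to\Sw(J^+)$. We call $\varphi$ \emph{split} if the restriction of $\hat\varphi$ to $V$ has a linear retraction.

For instance, give a module $N$ the zero multiplication, and let $\delta=0$ on $N^\ast$. Then $\id_{N^\ast}$ is a split reduced measuring, with retraction $c\mapsto\kappa(c)|_N$. In particular, $N^\ast$ is a direct summand of $\Sw(N^+)$.

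\begin{Proposition}\label{prop:flat}
$\Sw A$ is flat for every algebra $A$ if and only if $R$ is coherent and $\wdim R\le2$.
\end{Proposition}

\begin{proof}
If all $\Sw A$ are flat, so are all duals $N^\ast$. Then $R$ is coherent by (F1), and $\wdim R\le2$ by (F3).

Conversely, under these conditions the flat modules are closed under limits. A map from a module $C$ to a flat module factors through a pure, hence flat, submodule of cardinality at most $|C|+|R|+\aleph_0$. By the adjoint functor theorem, the flat modules form a reflective subcategory.

Let $r\colon\Sw A\to L$ be the reflection of $\Sw A$. Since $L\ot L$, $R$ and $A^\ast$ are flat, the maps $(r\ot r)\Delta$, $\eps$ and $\kappa_A$ factor through $r$, by maps $\Delta'$, $\eps'$ and $\kappa'$. The coalgebra axioms for $L$ and the measuring equations for $\kappa'$ are equations between maps from $L$ to flat modules. They hold after composition with $r$, so they hold. By (U), $\widehat{\kappa'}r=\id$. Thus $\Sw A$ is a direct summand of $L$.
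\end{proof}

\subsection{Necessary conditions}

For a module $M$ we put
$$K_M=\ker\big(\Lambda\colon M^\ast\ot M^\ast\ot M^\ast\to(M\ot M\ot M)^\ast\big).$$
We first isolate the ring theoretic part of the argument.

\begin{Lemma}\label{lem:ring}
A coherent ring has property {\rm(D)}, provided that
\begin{enumerate}
\item $\Lambda_{M,N}$ is injective for all modules $M,N$, and
\item $\Tor_1(K_M,N^\ast)=0$ for all finitely presented $M$ and all $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $T$ be finitely presented. Choose an exact sequence $0\to Z\to G_1\to G_0\to T\to0$ with $G_0,G_1$ finitely generated free. Then $Z=L^\ast$, where $L$ is the cokernel of $G_0^\ast\to G_1^\ast$. By condition 1, the map
$$Z\ot N^\ast\to(L\ot N)^\ast\subset(G_1^\ast\ot N)^\ast=G_1\ot N^\ast$$
is injective. Its kernel is $\Tor_2(T,N^\ast)$. Thus all duals have flat dimension at most $1$. Applying this to $Z$ gives $\wdim R\le3$, so submodules of free modules have flat dimension at most $2$.

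Now let $M$ be finitely presented and $X=M^\ast$. By condition 2, $\Tor_3(K_M,T)\simeq\Tor_1(K_M,Z)=0$ for all $T$ as above. So $\fd K_M\le2$. The quotient $X^{\ot3}/K_M$ embeds into $(M^{\ot3})^\ast$, hence into a free module. It follows that
\begin{equation}\label{eq:fd}
\fd X^{\ot3}\le2 .
\end{equation}
Both $X$ and, by condition 1, $X\ot X$ embed into free modules. Since $\fd X\le1$, this gives
\begin{equation}\label{eq:tor}
\Tor_n(X,X)=0=\Tor_n(X,X\ot X)\qquad(n\ge1).
\end{equation}

Suppose that $X_\m$ is not free for some maximal ideal $\m$. By coherence and $\fd X\le1$, it has a resolution $0\to F_1\to F_0\to X_\m\to0$ by finitely generated free $R_\m$-modules with $0\ne F_1\subset\m F_0$. By \eqref{eq:tor}, the third tensor power of the complex $F_1\to F_0$ is a free resolution of $X_\m^{\ot3}$. Its differentials vanish modulo $\m$, so
$$\Tor_3(X^{\ot3},R/\m)\simeq(F_1/\m F_1)^{\ot3}\ne0 .$$
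This contradicts \eqref{eq:fd}. Hence $X$ is flat, and $\wdim R\le2$ by (F3). All $\Pi_{I,J}$ are injective by condition 1, and Lemma \ref{lem:D} applies.
\end{proof}

\begin{Proposition}\label{prop:tensoralg}
If $R$ is coherent and $\kappa_H$ is injective for every Hopf algebra $H$, then $R$ has property {\rm(D)}.
\end{Proposition}

\begin{proof}
Let $M$ be a module, $X=M^\ast$ and $J=\bigoplus_{n\ge1}M^{\ot n}$. The tensor algebra $H=J^+$ is a Hopf algebra in which the elements of $M$ are primitive. Equip $V=\bigoplus_{n\ge1}X^{\ot n}$ with deconcatenation $\delta$. The maps $\Lambda\colon X^{\ot n}\to(M^{\ot n})^\ast$ form a reduced measuring $\varphi\colon V\to J^\ast$.

The restriction of $\hat\varphi$ to $X^{\ot n}$ is injective, since it has the retraction $c\mapsto\kappa(c_1)|_M\ot\dots\ot\kappa(c_n)|_M$. As $\kappa_H$ is injective, so is $\Lambda\colon X^{\ot n}\to(M^{\ot n})^\ast$. For $n=3$ this says $K_M=0$. For $n=2$ and the module $M\oplus N$, it shows that $\Lambda_{M,N}$ is injective. Now use Lemma \ref{lem:ring}.
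\end{proof}

To draw the same conclusion from preservation of tensor products, we use that the two projections of a tensor product of coalgebras cocommute.

\begin{Lemma}\label{lem:test}
Assume that $\Sw$ is strong. Let $\varphi\colon V\to J^\ast$ be a split reduced measuring and $N$ a module. If $z\in V\ot N^\ast$ satisfies
$$(\delta\ot\id)z=0\qquad\text{and}\qquad\Lambda_{J,N}(\varphi\ot\id)z=0,$$
then $z=0$.
\end{Lemma}

\begin{proof}
Put $Y=N^\ast$, and let $\psi=\id_Y$ be the split reduced measuring considered above. Extend $\delta$ to $W=V\oplus Y\oplus Rw$, where $w$ is a new free generator, by $\delta|_Y=0$ and $\delta w=z$. By the first condition on $z$, this is coassociative. The projections of $W$ onto $V$ and $Y$ commute with $\delta$. So we obtain coalgebra morphisms
$$p\colon W^+\to V^+\xrightarrow{\hat\varphi}\Sw(J^+),\qquad q\colon W^+\to Y^+\xrightarrow{\hat\psi}\Sw(N^+).$$

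Let $\alpha\colon J^+\to(W^+)^\ast$ and $\beta\colon N^+\to(W^+)^\ast$ be the corresponding algebra morphisms, and let $a\in J$, $b\in N$. The form $\alpha(a)$ vanishes on all summands of $W^+$ except $V$, and $\beta(b)$ on all except $Y$. No element of $\Delta(W^+)$ has a component in $Y\ot V$, so $\beta(b)\alpha(a)=0$. Components in $V\ot Y$ arise only from $w$, and
$$\big(\alpha(a)\beta(b)\big)(w)=\big(\Lambda(\varphi\ot\id)z\big)(a\ot b)=0 .$$
So $\alpha(a)\beta(b)=0$ as well. Thus the images of $\alpha$ and $\beta$ commute, and we get an algebra morphism $J^+\ot N^+\to(W^+)^\ast$.

Compose the corresponding coalgebra morphism with $\Phi^{-1}$. By \eqref{eq:proj}, this gives a coalgebra morphism $g\colon W^+\to\Sw(J^+)\ot\Sw(N^+)$ with $p=(\id\ot\eps)g$ and $q=(\eps\ot\id)g$. The counit laws then imply
$$p(x_1)\ot q(x_2)=g(x)=p(x_2)\ot q(x_1)\qquad(x\in W^+).$$
Take $x=w$. Since $p(w)=0$, $q(w)=0$ and $p(Y)=0$, the left hand side is $(\hat\varphi\ot\hat\psi)z$ and the right hand side is $0$. As $\varphi$ and $\psi$ are split, $z=0$.
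\end{proof}

\begin{Proposition}\label{prop:nec}
If $R$ is coherent and $\Sw$ is strong, then $R$ has property {\rm(D)}.
\end{Proposition}

\begin{proof}
We verify the conditions of Lemma \ref{lem:ring}. Condition 1 is Lemma \ref{lem:test} for $J=M$ with zero multiplication and $\varphi=\id_{M^\ast}$.

For condition 2, let $M$ be finitely presented and $X=M^\ast$. By (F1) there are finitely generated free modules $F_2,F_3$ and surjections $\pi\colon F_2\to X\ot X$ and $\rho\colon F_3\to K_M$. Choose $\lambda\colon F_3\to X\ot F_2$ with $(\id\ot\pi)\lambda=\rho$, and put $E=\ker\rho$.

On $J=M\oplus F_2^\ast\oplus F_3^\ast$ we define a multiplication. For $a,b\in M$ and $u\in F_2^\ast$, let $ab\in F_2^\ast$ and $au\in F_3^\ast$ be given by
$$(ab)(f)=(\pi f)(a\ot b),\qquad(au)(g)=(\lambda g)(a\ot u)\qquad(f\in F_2,\ g\in F_3),$$
where tensors are evaluated by means of $\Lambda$. All other products of summands are zero. Associativity needs checking only for $a,b,c\in M$. Here $(ab)c=0$, and $(a(bc))(g)=(\rho g)(a\ot b\ot c)=0$ because $\rho g\in K_M$.

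Consider the submodule $V=X\oplus F_2\oplus E$ of $J^\ast=X\oplus F_2\oplus F_3$. Define $\delta$ to be $0$ on $X$, $\pi$ on $F_2$ and $\lambda$ on $E$. Then $(\delta\ot\id)\delta=0$. Also $(\id\ot\delta)\delta=0$, since $(\id\ot\pi)\lambda$ vanishes on $E$. By the definition of the multiplication, the inclusion $\varphi\colon V\to J^\ast$ is a reduced measuring.

We claim that $\varphi$ is split. Let $\kappa_1,\kappa_2,\kappa_3$ be the components of $\kappa_{J^+}$ in $X,F_2,F_3$. By \eqref{eq:meas} and condition 1,
$$(\kappa_1\ot\kappa_1)\Delta=\pi\kappa_2,\qquad(\kappa_1\ot\kappa_2)\Delta=\lambda\kappa_3,\qquad(\kappa_2\ot\kappa_1)\Delta=0 .$$
Coassociativity of $\Sw(J^+)$ therefore gives
$$\rho\kappa_3=(\kappa_1\ot\pi\kappa_2)\Delta=(\kappa_1\ot\kappa_1\ot\kappa_1)(\id\ot\Delta)\Delta=(\pi\kappa_2\ot\kappa_1)\Delta=0 .$$
So $(\kappa_1,\kappa_2,\kappa_3)$ maps $\Sw(J^+)$ into $V$, and it is the required retraction.

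Finally, $\Tor_1(K_M,N^\ast)$ is the kernel of $E\ot N^\ast\to F_3\ot N^\ast$. Let $z$ be an element of this kernel. The restrictions of $\delta$ and $\varphi$ to $E$ both factor through the inclusion $E\subset F_3$. So $z$, viewed in the direct summand $E\ot N^\ast$ of $V\ot N^\ast$, satisfies the conditions of Lemma \ref{lem:test}. Hence $z=0$.
\end{proof}

\section{The generalized Sweedler dual over a commutative ring}\label{sec:main}

\subsection{The main theorem}

\begin{Theorem}\label{thm:main}
Let $R$ be a commutative ring.
\begin{enumerate}
\item $\Sw$ maps Hopf algebras to Hopf algebras. It forms with itself a dual adjunction on $\Bialg_R$, and this restricts to a dual adjunction on $\Hopf_R$.
\item $\Sw A$ is flat for every algebra $A$ if and only if $R$ is coherent and $\wdim R\le2$.
\item The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The dual of every finitely generated module is finitely generated projective.
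\item[\rm(b)] For every algebra $A$, the module $\Sw A$ is flat and $\kappa_A$ is injective.
\item[\rm(c)] $R$ is coherent and $\kappa_A$ is injective for every algebra $A$.
\item[\rm(d)] $R$ is coherent and $\kappa_H$ is injective for every Hopf algebra $H$.
\item[\rm(e)] $R$ is coherent and $\Sw$ is strong opmonoidal.
\end{enumerate}
\item If $R$ is noetherian, these conditions are also equivalent to each of the following.
\begin{enumerate}
\item[\rm(f)] $R$ has global dimension at most $2$.
\item[\rm(g)] For every algebra $A$, the map $\kappa_A$ is an isomorphism onto $A^\circ$. That is, Sweedler's construction provides the left adjoint of the dual algebra functor.
\item[\rm(h)] For every algebra $A$, the module $A^\circ$ has an induced comultiplication.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{proof}
Statement 1 is Proposition \ref{prop:adj} and Theorem \ref{thm:hopf} for $B=R$. Statement 2 is Proposition \ref{prop:flat}.

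In statement 3, (a) implies (b) by Corollary \ref{cor:D}, and (b) implies (c) by statement 2. Condition (c) trivially implies (d), and it implies (e) by Lemma \ref{lem:strong}. Each of (d) and (e) implies (a), by Propositions \ref{prop:tensoralg} and \ref{prop:nec}.

Let $R$ be noetherian. Then (a) and (f) are equivalent by Examples \ref{ex:D}, and (a) implies (g) by Corollary \ref{cor:D}. By \eqref{eq:meas}, (g) implies (h).

Assume (h), and let $M$ be finitely generated. On $J=M\oplus M^\ast\oplus Rt$, with $t$ a free generator, put $a\cdot f=f(a)t$ for $a\in M$ and $f\in M^\ast$. Let all other products of summands be zero. Then $A=J^+$ is an algebra which is finitely generated as a module, so $A^\circ=A^\ast$. Apply the induced comultiplication to the form which takes the coefficient of $t$. This gives finitely many $g_i,h_i\in A^\ast$ with $f(a)=\sum_ig_i(a)h_i(f)$ for all $a\in M$ and $f\in M^\ast$. Thus $f=\sum_ih_i(f)\,g_i|_M$, and $M^\ast$ has a finite dual basis. This proves (a).
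\end{proof}

In particular, over $\mathbb Z/4$, over $k[x,y,z]$, and over the absolutely flat ring of Examples \ref{ex:D}, there are Hopf algebras $H$ for which $\kappa_H$ is not injective. By statement 1, $\Sw H$ is nevertheless a Hopf algebra.

\subsection{The finiteness assumptions}

Without the noetherian hypothesis, (a) does not imply (g).

\begin{Proposition}\label{prop:val}
Let $R$ be a valuation domain with value group $\mathbb Q$. Then $R$ has property {\rm(D)}, but there is an algebra $A$ with $A^\circ=0$ and $\Sw A\ne0$.
\end{Proposition}

\begin{proof}
Property (D) holds by Examples \ref{ex:D}. Let $Q$ be the field of fractions, $v$ the valuation and $\m$ the maximal ideal. Put $J_\pm=\{x\in Q\mid v(x)>\pm\sqrt2\}$. Then $J_+J_-=\m=\m^2$ and $\m J_\pm=J_\pm$. Let $e_{ij}$ be the matrix units of $M_2(Q)$ and $e^{ij}$ the dual basis, and put
$$A=Re_{11}+J_+e_{12}+J_-e_{21}+Re_{22},\qquad C=\m e^{11}+J_-e^{12}+J_+e^{21}+\m e^{22}.$$
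The module $C$ is flat, so $C\ot C$ embeds into $(QC)\ot_Q(QC)$. By the relations above, the matrix comultiplication $e^{ij}\mapsto\sum_ke^{ik}\ot e^{kj}$ makes $C$ an $R$-coalgebra. The inclusion $C\subset A^\ast$ is a non-zero measuring, so $\Sw A\ne0$.

Let $A\to K$ be an algebra morphism, with $K$ finitely generated as a module. The quotient $L$ of $K$ by its torsion is an $A$-module which is free of finite rank over $R$. The element $e_{12}$ induces an isomorphism $Q\ot e_{22}L\to Q\ot e_{11}L$ with inverse $e_{21}$. Let $r$ be the common rank of the free modules $e_{11}L$ and $e_{22}L$. Let $d\in\mathbb Q$ be the value of the determinant of this isomorphism with respect to $R$-bases. Since $L$ is stable under $J_+e_{12}$, we have $d+r\sqrt2\ge0$. Since it is stable under $J_-e_{21}$, we have $-d-r\sqrt2\ge0$. So $d=-r\sqrt2$, which forces $r=0$. Hence $K^\ast=0$, and $A^\circ=0$.
\end{proof}

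Nor can coherence be omitted from (c), (d) or (e).

\begin{Proposition}\label{prop:noncoh}
There is a domain $R$ which is not coherent, but over which all $\kappa_A$ are injective and $\Sw$ is strong.
\end{Proposition}

\begin{proof}
Let $k$ be a field and $S=\bigcup_nk[s^{1/3^n},t^{1/3^n}]$. This ring is free over each of the polynomial rings in the union. So the kernel of every finite matrix over $S$ is finitely generated projective. Thus $S$ is coherent and $\wdim S\le2$.

Grade $S=S_0\oplus S_1$ by the class of the total degree in $\mathbb Z[1/3]/2\mathbb Z[1/3]=\mathbb Z/2$. Put $R=S_0$, and let $\m\subset R$ be spanned by the non-constant monomials. Then $R/\m=k$ and $\m=\m^2=S_1S_1$. The module of $R$-linear relations between $s^2$ and $st$ is isomorphic to $S_1$. It is not finitely generated, because the degrees occurring in $S_1$ are positive with infimum $0$. So $R$ is not coherent.

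By Proposition \ref{prop:crit} and Lemma \ref{lem:strong}, it suffices to find an admissible class. Let $\G$ consist of the $R$-modules isomorphic to some $Y$ with
$$\m W_0\subset Y\subset W_0,$$
where $W=W_0\oplus W_1$ is a graded $S$-module which is flat over $S$. Below, $Y'$ and $W'$ are a second such pair.

\emph{Step 1: for $U,V\in\{\m,S_1\}$, multiplication $U\ot_RV\to S$ is injective.}
It is enough to show $u\ot v=u'\ot v'$ for monomials $u,u'\in U$ and $v,v'\in V$ with $uv=u'v'$. For large $n$, all four are monomials of degree at least $3$ in $\sigma=s^{1/3^n}$ and $\tau=t^{1/3^n}$. By moving factors of degree $2$ across the tensor sign, we may assume that $u$ and $u'$ have the same degree. Suppose that $\sigma$ occurs more often in $u$ than in $u'$; the other case is symmetric. Then $\tau$ divides $v$. Write $u=\sigma\rho u_1$ with $\rho\in\{\sigma,\tau\}$ and $u_1\in U$. Then
$$u\ot v=u_1\ot\sigma\rho v=\tau\rho u_1\ot\sigma v/\tau .$$
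Repeating this exchange leads to $u'\ot v'$.

Step 1 shows that $S\ot_RS$ is torsion-free, that $\Tor_1^R(k,S)=0$, and that $\Tor_2^R(k,k)=\Tor_1^R(k,\m)=0$. By Lazard's theorem, $W$ and $W'$ are filtered colimits of finitely generated free $S$-modules. Passing to direct summands, we see that $W_0\ot_RW_0'$ is torsion-free and that $\Tor_1^R(k,W_0)=0=\Tor_1^R(k,W_0')$. Since $W_0'/Y'$ is a $k$-vector space, $\Tor^R_2(k,W_0'/Y')=0$, and so $\Tor_1^R(k,Y')=0$.

\emph{Step 2: tensor products.}
By these vanishing statements, the first two of the maps
$$Y\ot_RY'\to W_0\ot_RY'\to W_0\ot_RW_0'\to(W\ot_SW')_0$$
are injective. As $s$ is a unit of odd degree in $S[1/s]$, we have
\begin{equation}\label{eq:loc}
W[1/s]=S\ot_RW_0[1/s^2]=S\ot_RY[1/s^2],
\end{equation}
and likewise for $W'$. So the third map becomes bijective after inverting $s^2$. Its domain is torsion-free, so it is injective. Its image contains $\m(W\ot_SW')_0$, because $\m=S_1S_1$. The image of $Y\ot_RY'$ therefore contains $\m^3(W\ot_SW')_0=\m(W\ot_SW')_0$. Hence $Y\ot_RY'\in\G$.

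In particular, $Y\ot_RY'$ is torsion-free. Thus condition 3 of Definition \ref{def:adm} can be checked over the field of fractions of $R$, where it holds.

\emph{Step 3: limits.}
Clearly $R\in\G$, and $\G$ is closed under products because $S$ is coherent. Let $f\colon Y\to Y'$ be $R$-linear. By \eqref{eq:loc}, it extends to a graded $S$-linear map $\tilde f\colon W[1/s]\to W'[1/s]$. For homogeneous $w\in W$ we have $s^nw,t^nw\in Y$, with $n=2$ or $n=3$ according to the parity of $w$. So $s^n\tilde f(w)$ and $t^n\tilde f(w)$ lie in $W'$. Since $W'$ is flat over $S$, multiplication by $t^n$ is injective on $W'/s^nW'$. It kills the class of $s^n\tilde f(w)$, so $\tilde f(w)\in W'$.

The kernel $N$ of $\tilde f\colon W\to W'$ is graded, and it is flat because $\wdim S\le2$. Now $\ker f=Y\cap N_0$ lies between $\m N_0$ and $N_0$, so it belongs to $\G$.
\end{proof}

\section*{Concluding remarks}

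\subsection*{The purity condition}

The approach of \cite{AGW} and \cite{PS} through purity of all $A^\circ\subset R^A$ cannot go beyond hereditary rings. To see this, let $R$ be noetherian and let $\mathfrak a$ be an ideal with generators $a_1,\dots,a_n$. Put $M=R^n/R(a_1,\dots,a_n)$ and $A=M^+$, with zero multiplication on $M$. The inclusion of $A^\circ=R\oplus M^\ast$ into $R^A$ factors through its inclusion into $R\oplus R^n$. If the former is pure, so is the latter, and then $\mathfrak a\simeq R^n/M^\ast$ is flat. Thus purity fails for some algebra over every noetherian ring of global dimension $2$. In Proposition \ref{prop:crit} its place is taken by the closure of the flat modules under limits.

\subsection*{Open cases}

Statements 1 and 2 of Theorem \ref{thm:main} and the equivalence of (a) and (b) carry no assumption on $R$. We have not determined which non-coherent rings make all $\kappa_A$ injective, nor which non-noetherian rings satisfy (g). By Propositions \ref{prop:noncoh} and \ref{prop:val}, property (D) is the answer to neither question.

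\end{document}
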